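# The Daugavet equation in midpoint locally uniformly rotund spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Banach space with the Daugavet property can be midpoint locally uniformly rotund, which answers a question of Dantas, Kaasik and Perreau. Norms with both properties approximate the usual norms of $C[0,1]$, the disk algebra and real $L^1[0,1]$, and they exist on every separable space containing $C[0,1]$. We also prove that every separable space with the Daugavet property is almost isometric to strictly convex spaces with that property.

## 1. Introduction

Daugavet [5] discovered in 1963 that all compact operators on $C[0,1]$ satisfy
$$\|\mathrm{Id}+T\|=1+\|T\|. \tag{1.1}$$
A Banach space has the *Daugavet property* if its rank-one operators satisfy (1.1); its weakly compact operators then do so as well [8]. It was long unknown whether such a space can be strictly convex (see [7]). Dantas, Kaasik and Perreau [4] recently found a strictly convex and smooth norm on $L^1$ with the Daugavet property.

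A norm is *midpoint locally uniformly rotund* (MLUR) if $\|x\|=1$ and $\|x\pm h_k\|\to1$ imply $\|h_k\|\to0$. The authors of [4] show that their norm is not MLUR, and they pose the problem whether an MLUR norm can have the Daugavet property. The nearest earlier result is an MLUR norm on $C[0,1]$ for which $-P$ satisfies (1.1) whenever $P$ is a weakly compact projection [1].

We solve this problem affirmatively by means of Werner's nice embeddings [12]. Let $S$ be a Hausdorff space, let $J\colon X\to C^b(S)$ be a linear isometry, and put $p_s=J^*\delta_s$. Werner's conditions are the following.

- **(N1)** $\|p_s\|=1$ for every $s$.
- **(N2)** For every $s$ there is a projection $\Pi_s$ of $X^*$ onto $\operatorname{lin}\{p_s\}$ with $\|x^*\|=\|\Pi_sx^*\|+\|x^*-\Pi_sx^*\|$ for all $x^*$, that is, an $L$-projection.
- **(N3)** The classes of the equivalence relation $\Pi_s=\Pi_t$, which are closed, have empty interior.

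Write $\Pi_sx^*=\pi_s(x^*)p_s$, where $\pi_s\in X^{**}$. If $F\subset S$ is a finite set of pairwise inequivalent points, then $\sum_{t\in F}\Pi_t$ is an $L$-projection whose range is $\ell^1(F)$ with basis $(p_t)$; see [6] and [12, Lemma 2.3]. Hence
$$\sum_{t\in F}|\pi_t(x^*)|\le\|x^*\|. \tag{1.2}$$
Werner derives the Daugavet equation from (1.2) and (N3). We use the same two facts to obtain rotundity. The vectors that witness the Daugavet property will be made of peaks at inequivalent points. By (1.2), a functional has bounded total effect on these peaks, and this effect can be compensated.

Section 2 constructs a sequence of norms which have common witnesses for the Daugavet property and converge to a strictly convex norm. In Section 3 we add these norms up and treat concrete spaces.

Scalars are real or complex unless stated otherwise. We write $B_X$ for the closed unit ball, and $\operatorname{lin}$ and $\operatorname{co}$ for the linear and convex hull. Distances and norms of functionals refer to the original norm.

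## 2. Splittings and extensions of norms

Let $E\subset X$ be finite-dimensional, $0\ne x\in E$ and $\varepsilon>0$. Consider a finite family $Y=\{y_1,\dots,y_N\}\subset X$ and put $v_j=y_j-x$. We call $Y$ an *$\varepsilon$-splitting of $x$ over $E$* if, for all $e\in E$, all scalars $a,a_j$ and all $k$:

- **(S1)** $\|y_k\|\le(1+\varepsilon)\|x\|$ and $\operatorname{dist}(x,\operatorname{co}Y)\le\varepsilon\|x\|$;
- **(S2)** $\|e\|\le(1+\varepsilon)\|e+\sum_ja_jv_j\|$;
- **(S3)** $\|e\|+|a|\,\|x\|\le(1+\varepsilon)\|e+ay_k\|$.

The splitting is *peaked* if in addition:

- **(S4)** $\sum_j|x^*(v_j)|\le3\|x^*\|\,\|x\|$ for all $x^*\in X^*$;
- **(S5)** $\|e-a_kx\|\le(1+\varepsilon)\|e+\sum_ja_jv_j\|$.

The first lemma rearranges known facts from [8] and [11].

**Lemma 2.1.** *If $X$ has the Daugavet property, splittings exist for all $E$, $x$ and $\varepsilon$.*

*Proof.* We may assume $\|x\|=1$. By [8, Lemma 2.8], for every finite-dimensional $G\subset X$ and every $\delta>0$, each slice of $B_X$ contains some $y$ with
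$$\|e+ay\|\ge(1-\delta)(\|e\|+|a|)\qquad\text{for all }e\in G\text{ and all scalars }a. \tag{2.1}$$
By Bourgain's lemma (see [11]), every nonempty relatively weakly open subset of $B_X$ contains a convex combination of slices. Apply (2.1) to these slices in turn, with a smaller $\delta$, adjoining the chosen point to $G$ each time. This gives a net $(y_\alpha)$ in $B_X$ that converges weakly to $x$ and satisfies (2.1) for $G=E$.

Choose finitely many norm-one functionals that norm $E$ up to the factor $1+\varepsilon$. Let $Q$ be a finite-rank projection whose kernel is their common kernel $Z$. Then $\|Q(y_\alpha-x)\|\to0$, and the vectors $y_\alpha-Q(y_\alpha-x)$ lie in $x+Z$. Any finite family of them therefore satisfies (S2). For small $\delta$ they eventually satisfy (S3) and the norm bound in (S1). By Mazur's theorem, finitely many of those that do have $x$ within $\varepsilon$ of their convex hull. $\square$

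**Lemma 2.2.** *If $X$ has an embedding with* (N1)–(N3), *peaked splittings exist for all $E$, $x$ and $\varepsilon$.*

*Proof.* Again let $\|x\|=1$. Fix $N\ge3/\varepsilon$ and $0<\delta\le1/2$ with $(1-\delta)^{-1}\le1+\varepsilon$. Let $(e_l,b_l)_{l\le L}$ be a $\delta/2$-net in the unit sphere of $E\oplus_1\mathbb K$. Since $J$ is isometric, there are unimodular scalars $\omega_l$ for which the open sets
$$U_l=\{t\in S:|p_t(e_l)+b_l\omega_l|>1-\delta/2\}$$
are nonempty. For every pair $(e,a)$ there is then an $l$ such that
$$|p_t(e)+a\omega_l|\ge(1-\delta)(\|e\|+|a|)\qquad\forall t\in U_l. \tag{2.2}$$

By (N3), a finite union of equivalence classes is nowhere dense. So we can choose pairwise inequivalent points $t_{j,l}\in U_l$ for $0\le j\le N$ and $l\le L$. Let $F$ be the set of these points. Passing to the adjoint of the $L$-projection $\sum_{t\in F}\Pi_t$ gives
$$\|w\|=\max\Big\{\max_{t\in F}|w(p_t)|,\ \Big\|w-\sum_{t\in F}w(p_t)\pi_t\Big\|\Big\}\qquad\forall w\in X^{**}.$$
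Consequently the elements
$$w_j=\sum_l\big(\omega_l-p_{t_{j,l}}(x)\big)\pi_{t_{j,l}}\qquad(1\le j\le N)$$
satisfy $\|x+w_j\|\le1$ and $\|\sum_ja_jw_j\|\le2\max_j|a_j|$.

The principle of local reflexivity provides an operator $R\colon\operatorname{lin}\{x,w_1,\dots,w_N\}\to X$ with $\|R\|\le1+\delta$, $Rx=x$ and $p_t(Rw)=w(p_t)$ for $t\in F$. Put $v_j=Rw_j$ and $y_j=x+v_j$. Then $\|y_j\|\le1+\varepsilon$ and $\|\sum_ja_jv_j\|\le3\max_j|a_j|$. This gives (S4), and also (S1) on taking $a_j=1/N$.

The vector $e+\sum_ja_jv_j$ has the value $p_t(e)$ at $t=t_{0,l}$, and the value $p_t(e-a_kx)+a_k\omega_l$ at $t=t_{k,l}$. By (2.2),
$$\Big\|e+\sum_ja_jv_j\Big\|\ge(1-\delta)\max\{\|e\|,\ \|e-a_kx\|+|a_k|\}.$$
This contains (S2) and (S5). It also gives (S3), since $e+ay_k=(e+ax)+av_k$. $\square$

For the rest of this section, $X$ is a separable space in which splittings exist. Put
$$\varepsilon_n=2^{-n-1},\qquad c_n=\prod_{1\le k<n}(1+\varepsilon_k),$$
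so that $1\le c_n<2$. We recursively choose vectors $x_n\ne0$, finite-dimensional spaces $E_n$ and $\varepsilon_n$-splittings $Y_n$ of $x_n$ over $E_n$, where
$$E_1=\operatorname{lin}\{x_1\},\qquad E_{n+1}=\operatorname{lin}(E_n\cup Y_n\cup\{x_{n+1}\}).$$
At odd steps, $x_n$ runs through a fixed dense sequence of nonzero vectors. At even steps, it is the first unused entry of the list $Y_1,Y_2,\dots$. Thus every tail of $(x_n)$ is dense, and every $y\in Y_n$ equals $x_{n'}$ for some $n'>n$.

Let $V_n=\operatorname{lin}(Y_n-x_n)$. By (S2) and the Hahn–Banach theorem, each $\varphi\in E_n^*$ has an extension to $E_{n+1}$ that vanishes on $V_n$ and has norm at most $(1+\varepsilon_n)\|\varphi\|$. We call such an extension *neutral*. It takes the constant value $\varphi(x_n)$ on $Y_n$.

Since $X$ is separable, it carries a strictly convex norm $q$ with $\|\cdot\|\le q\le2\|\cdot\|$. For $1\le i\le n$ we define compact absolutely convex sets $K_{i,n}\subset E_n^*$ by recursion on $n$:
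$$
\begin{aligned}
K_{i,i}&=\{\varphi\in E_i^*:|\varphi|\le q\text{ on }E_i\},\\
r_{i,n}&=\max\{|\varphi(x_n)|:\varphi\in K_{i,n}\},\\
K_{i,n+1}&=\Big\{\varphi\in E_{n+1}^*:\ \varphi|_{E_n}\in K_{i,n},\ \ \|\varphi\|\le3c_{n+1},\ \ \max_{y\in Y_n}|\varphi(y)|\le r_{i,n}\Big\}.
\end{aligned}
$$
Let $K_i$ consist of all $\varphi\in X^*$ with $\varphi|_{E_n}\in K_{i,n}$ for every $n\ge i$. Set
$$\|x\|_i=\sup_{\varphi\in K_i}|\varphi(x)|\quad(i\ge1),\qquad\|x\|_0=\|x\|.$$

**Lemma 2.3.** *Let $1\le i\le n$. Every member of $K_{i,n}$ extends to a member of $K_i$, and the following hold.*

(a) $\frac12\|x\|\le\|x\|_i\le6\|x\|$ *for all $x\in X$.*

(b) *$\|\cdot\|_i=q$ on $E_i$, and $\lim_{i\to\infty}\|x\|_i=q(x)$ for all $x\in X$.*

(c) *$\|y\|_i=\|x_n\|_i=r_{i,n}$ for all $y\in Y_n$.*

*Proof.* A neutral extension of a member of $K_{i,n}$ lies in $K_{i,n+1}$. Repeating this gives a functional of norm at most $6$ on the dense subspace $\bigcup E_n$. This proves the extension statement. Part (c), the upper bound in (a) and the first half of (b) follow. The second half of (b) then follows by density.

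For the lower bound we show inductively that $c_n^{-1}B_{E_n^*}\subset K_{i,n}$. This is clear for $n=i$. If it holds for $n$, then $r_{i,n}\ge\|x_n\|/c_n$. By (S1), a functional of norm at most $1/c_{n+1}$ is bounded by $\|x_n\|/c_n$ on $Y_n$, so it belongs to $K_{i,n+1}$. Hence $\frac12B_{X^*}\subset K_i$. $\square$

We shall verify the Daugavet property through the following condition.

- **(D)** For all $x,z\in X$ and $x^*\in X^*$ there is a sequence $(y_k)$ with
$$\liminf\operatorname{Re}x^*(y_k)\ge\operatorname{Re}x^*(x),\qquad\|y_k\|\to\|x\|,\qquad\|z+y_k\|\to\|z\|+\|x\|.$$

To see that (D) suffices, let $T=x^*\otimes z$ with $\|x^*\|=1$. Given $0<t<1$, take a unit vector $x$ with $\operatorname{Re}x^*(x)\ge t$. Every cluster point of $(x^*(y_k))$ is within $\sqrt{2-2t}$ of $1$. So $\|\mathrm{Id}+T\|\ge1+\|z\|-\sqrt{2-2t}\,\|z\|$, and we let $t\to1$.

**Lemma 2.4.** *All the norms $\|\cdot\|_i$, $i\ge0$, satisfy* (D), *with a sequence $(y_k)$ that does not depend on $i$.*

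*Proof.* Suppose first that $x=x_{n_1}$ and $z\in E_{n_1}$. Fix $0<\kappa<1$, put $\lambda=\kappa/12$, and choose $m$ with $(1-\lambda)^m\le\kappa$. Select $n_1<n_2<\dots<n_{m+1}$ so that $x_{n_{k+1}}$ is a point of $Y_{n_k}$ at which $\operatorname{Re}x^*$ is largest. Put
$$y=x_{n_{m+1}},\qquad\sigma=\prod_{n\ge n_1}(1+\varepsilon_n).$$
By (S1) and (S3), the $k$th step changes the norm by a factor between $(1+\varepsilon_{n_k})^{-1}$ and $1+\varepsilon_{n_k}$. The same conditions therefore give
$$
\begin{gathered}
\|y\|\le\sigma\|x\|,\qquad\|z+y\|\ge\sigma^{-1}(\|z\|+\|x\|),\\
\operatorname{Re}x^*(y)\ge\operatorname{Re}x^*(x)-2^{1-n_1}\|x^*\|\,\|x\|.
\end{gathered}\tag{2.3}
$$
We claim that for $1\le i\le n_1$,
$$\|y\|_i=\|x\|_i,\qquad\|z+y\|_i\ge(1-\kappa)\|z\|_i+(1-3\kappa)\|x\|_i. \tag{2.4}$$

Put $r=\|x\|_i$ and $\zeta=(1-\kappa)r$. By Lemma 2.3(c), $r_{i,n_k}=r$ for every $k$, and $\|y\|_i=r$. Start with $\varphi\in(1-\kappa)K_{i,n_1}$ such that $\varphi(z)=(1-\kappa)\|z\|_i$. Then $|\varphi(x)|\le\zeta$.

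Suppose that $\varphi$ has been extended to a member of $K_{i,n}$, where $n=n_k$, and that $|\varphi(x_n)|\le\zeta$. Let $\varphi_0$ be a neutral extension of $\varphi$. Since $\|\varphi\|\le3c_n$ and $\zeta\le3c_n\|x_n\|$, condition (S3) provides another extension $\varphi_1\in E_{n+1}^*$ with
$$\varphi_1(x_{n_{k+1}})=\zeta,\qquad\|\varphi_1\|\le3c_{n+1}.$$
Put $\varphi'=(1-\lambda)\varphi_0+\lambda\varphi_1$. For $y'\in Y_n$, Lemma 2.3 gives $|\varphi_1(y')|\le6\|y'\|\le12r$. Hence $|\varphi'(y')|\le\zeta+12\lambda r=r$, and so $\varphi'\in K_{i,n+1}$. Moreover,
$$\varphi'(x_{n_{k+1}})=(1-\lambda)\varphi(x_{n_k})+\lambda\zeta,$$
which again has modulus at most $\zeta$. Extend $\varphi'$ to a member of $K_{i,n_{k+1}}$ and continue.

After $m$ steps the value at $y$ differs from $\zeta$ by at most $2(1-\lambda)^mr\le2\kappa r$. The value at $z$ has not changed. This proves (2.4).

For arbitrary $x$ and $z$, let $n_1\to\infty$ along indices with $x_{n_1}\to x$, approximate $z$ from $E_{n_1}$, and let $\kappa\to0$. Then (2.3), (2.4) and the triangle inequality give the required sequence. $\square$

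The last lemma is where peaks are used. Write
$$\Delta_i(x,h)=\|x+h\|_i+\|x-h\|_i-2\|x\|_i\ \ge0.$$

**Lemma 2.5.** *Let $W=\operatorname{lin}\bigcup_nV_n$. For $i\ge1$ and $x,h\in X$,*
$$\operatorname{dist}(h,E_i+W)\le4\Delta_i(x,h)+96\operatorname{dist}(x,E_i). \tag{2.5}$$
*If all the $Y_n$ are peaked, then* (2.5) *holds with $W=\{0\}$.*

*Proof.* By Lemma 2.3(a), $\Delta_i$ is $24$-Lipschitz in its first variable. So we may assume $x\in E_i$. Choose $\psi_i\in K_{i,i}$ with $\psi_i(x)=\|x\|_i$. Choose also $g\in X^*$ vanishing on $E_i+W$ with
$$\|g\|\le\tfrac18,\qquad g(h)=\tfrac18\operatorname{dist}(h,E_i+W).$$
We construct successive extensions $\psi_n\in E_n^*$ of $\psi_i$ such that
$$\|\psi_n\|\le2c_n,\qquad\psi_n\pm g|_{E_n}\in K_{i,n}. \tag{2.6}$$
This holds for $n=i$. Since $2c_{n+1}+\frac18\le3c_{n+1}$, the inductive step only requires an extension of norm at most $2c_{n+1}$ with $|\psi_{n+1}\pm g|\le r_{i,n}$ on $Y_n$.

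If $g$ vanishes on $V_n$, a neutral extension will do. This covers the case $W=\operatorname{lin}\bigcup V_n$.

Now let $Y_n=\{x_n+v_j:j\le N\}$ be peaked. Put
$$\theta_j=\frac{8|g(v_j)|}{3\|x_n\|}.$$
By (S4), $\sum_j\theta_j\le1$. On $E_n+V_n$ define
$$\psi_{n+1}\Big(e+\sum_ja_jv_j\Big)=\Big(1-\sum_j\theta_j\Big)\psi_n(e)+\sum_j\theta_j\psi_n(e-a_jx_n).$$
By (S2) and (S5), this is a well-defined extension of $\psi_n$ of norm at most $(1+\varepsilon_n)\|\psi_n\|$. Extend it to $E_{n+1}$ with the same norm. For $y_j=x_n+v_j$ we have
$$(\psi_{n+1}\pm g)(y_j)=(1-\theta_j)(\psi_n\pm g)(x_n)\pm\big(\theta_jg(x_n)+g(v_j)\big).$$
The modulus of this number is at most
$$(1-\theta_j)r_{i,n}+\theta_j\big(\tfrac18+\tfrac38\big)\|x_n\|\le r_{i,n},$$
because $r_{i,n}\ge\frac12\|x_n\|$. This completes the induction.

In both cases the $\psi_n$ determine a functional $\psi\in X^*$ with $\psi\pm g\in K_i$. Therefore
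$$\|x+h\|_i+\|x-h\|_i\ge\operatorname{Re}\big[(\psi+g)(x+h)+(\psi-g)(x-h)\big]=2\|x\|_i+2g(h),$$
which is (2.5). $\square$

## 3. Applications

Given $\varepsilon>0$ and the norms of Section 2, define
$$|||x|||=\|x\|+\frac\varepsilon6\sum_{i\ge1}2^{-i}\|x\|_i. \tag{3.1}$$
Then $\|x\|\le|||x|||\le(1+\varepsilon)\|x\|$. We call a norm satisfying these inequalities *$(1+\varepsilon)$-equivalent* to the original one.

**Proposition 3.1.** *Let $X$ be a separable Banach space with the Daugavet property. For every $\varepsilon>0$, $X$ has a $(1+\varepsilon)$-equivalent strictly convex norm with the Daugavet property.*

*Proof.* Splittings exist by Lemma 2.1. We show that (3.1) has both properties, whichever splittings are used. Condition (D) for $|||\cdot|||$ follows from Lemma 2.4 by dominated convergence.

Suppose $x,y\ne0$ and $|||x+y|||=|||x|||+|||y|||$. Then $\|x+y\|_i=\|x\|_i+\|y\|_i$ for every $i$. Lemma 2.3(b) gives $q(x+y)=q(x)+q(y)$, so $x$ is a positive multiple of $y$. $\square$

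For $L^1$, the existence of an equivalent strictly convex norm with the Daugavet property is due to [4]. We come to the main result.

**Theorem 3.2.** *Let $X$ be a separable Banach space that has an embedding with* (N1)–(N3). *For every $\varepsilon>0$, $X$ has a $(1+\varepsilon)$-equivalent norm which is MLUR and has the Daugavet property.*

*Proof.* Form (3.1) using the peaked splittings of Lemma 2.2. By the preceding proof, this norm is strictly convex and has the Daugavet property.

Let $|||x|||=1$ and $|||x\pm h_k|||\to1$. Since all the $\Delta_i$ are nonnegative, $\Delta_i(x,h_k)\to0$ for each $i\ge0$. Lemma 2.5 gives
$$\limsup_k\operatorname{dist}(h_k,E_i)\le96\operatorname{dist}(x,E_i),$$
and hence
$$\lim_{i\to\infty}\limsup_{k\to\infty}\operatorname{dist}(h_k,E_i)=0. \tag{3.2}$$
The sequence $(h_k)$ is bounded and each $E_i$ is finite-dimensional, so (3.2) makes $(h_k)$ relatively compact. Any cluster point $h$ satisfies $|||x\pm h|||=1$, and so $h=0$ by strict convexity. Thus $h_k\to0$. $\square$

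Conditions (N1)–(N3) are verified in [12, Section 3] for each of the following classes.

**Corollary 3.3.** *The conclusion of Theorem 3.2 holds for the separable members of these classes:*

(a) *the spaces $C_0(S)$, where $S$ is locally compact without isolated points;*

(b) *function algebras whose Choquet boundary has no isolated points, such as the disk algebra;*

(c) *$L^1$-preduals $X$ for which the extreme points of $B_{X^*}$, with the weak\* topology and taken modulo unimodular scalars, form a space without isolated points;*

(d) *the spaces $C_\Lambda(G)$, where $G$ is an infinite compact abelian group and every measure with spectrum in $\widehat G\setminus(-\Lambda)$ is diffuse.*

There is also an isomorphic version.

**Theorem 3.4.** *Every separable Banach space $X$ containing an isomorphic copy of $C[0,1]$ has an equivalent MLUR norm with the Daugavet property.*

*Proof.* By Theorem 3.2 it suffices to find an equivalent norm that admits an embedding with (N1)–(N3). After a first renorming, $C=C[0,1]$ is an isometric subspace of $X$.

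The functionals in $B_{X^*}$ that restrict to point evaluations on $C$ form a weak\* compact metrizable set, which maps continuously onto $[0,1]$. This map has a Borel right inverse $s\mapsto\varphi_s$. Let $(g_k)$ be a sequence in $B_{C^\perp}$ all of whose tails are weak\* dense in that ball, and put
$$p_s=\varphi_s+3g_k\qquad\text{for }\tfrac1{k+1}<s\le\tfrac1k.$$
Being Borel, the map $s\mapsto p_s$ has a weak\* continuous restriction to some dense $G_\delta$ set $S\subset(0,1]$. So $(Jx)(s)=p_s(x)$ defines an operator $J\colon X\to C^b(S)$ with $\|J\|\le4$ and $Jf=f|_S$ for $f\in C$.

Let $d=\operatorname{dist}(x,C)$ and write $x=f+w$ with $f\in C$. Then
$$\|Jx\|\ge\|f\|-4\|w\|\ge\|x\|-5\|w\|.$$
Every scalar of modulus $d$ is a cluster point of $(g_k(w))$. Letting $s\to0$ therefore also gives $\|Jx\|\ge3d-\|w\|$. As $\|w\|$ can be arbitrarily close to $d$,
$$\|Jx\|\ge\max\{\|x\|-5d,\,2d\}\ge\tfrac27\|x\|.$$

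Give $X$ the norm $\|Jx\|$. Condition (N1) holds because $1\in C$. Condition (N3) holds because the $p_s$ are pairwise linearly independent and $S$ has no isolated points.

For (N2), regard $X$ as a subspace of $C(\beta S)$ and fix $s\in S$. Tent functions in $C$ of height $1$ at $s$, with shrinking supports, converge pointwise on $\beta S$ to the indicator function of $\{s\}$. So no measure in $X^\perp$ has mass at $s$. The decomposition
$$M(\beta S)=\operatorname{lin}\{\delta_s\}\oplus_1\{\mu:\mu(\{s\})=0\}$$
therefore passes to $X^*=M(\beta S)/X^\perp$. $\square$

Applied to $Z\oplus C[0,1]$, this shows that every separable Banach space $Z$ is isomorphic to a complemented subspace of an MLUR space with the Daugavet property.

We next consider $L^1$, the setting of [4], with real scalars. Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\mu$ be Haar measure on $\Omega=\mathbb T^{\mathbb N}$. Peaks will be replaced by the functions in the following lemma of Bourgain and Rosenthal [3]; see also [9].

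- **(BR)** For every $\eta>0$ there are nonnegative $f_1,\dots,f_N\in L^1(\mathbb T)$ of integral $1$ with
$$\int\min(f_j,1)\le\eta,\qquad\Big\|\frac1N\sum_jf_j-1\Big\|_1\le\eta,$$
such that every $g\in\operatorname{lin}\{1,f_1,\dots,f_N\}$ differs from some constant by at most $\eta\|g\|_1$ outside a set of measure at most $\eta$.

The lemma is usually stated for the span of an infinite independent identically distributed sequence. By the law of large numbers the constants lie in the closure of that span, which gives the form above.

**Theorem 3.5.** *For every $\varepsilon>0$, real $L^1[0,1]$ has a $(1+\varepsilon)$-equivalent MLUR norm with the Daugavet property.*

*Proof.* We run the construction of Section 2 in $L^1(\mu)$, starting from a dense sequence of functions of finitely many coordinates. At step $n$, take a coordinate $k_n>k_{n-1}$ beyond all those on which $E_n$ depends. Put $Y_n=\{x_nf_j(\omega_{k_n}):j\le N\}$, using (BR) with $\eta\le\varepsilon_n$.

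Condition (S1) is clear, and (S2) follows by integrating out $\omega_{k_n}$. Condition (S3) holds for small $\eta$, because the members $y$ of $Y_n$ are then small in measure and
$$\|e+ay\|\ge\|e\|+|a|\,\|x_n\|-2\int\min(|e|,|ay|)\,d\mu.$$

*Claim.* If $i\ge3$ and $u\in\operatorname{lin}\bigcup_{n\ge i}V_n$, there is a set $B$, independent of the functions in $E_i$, with
$$\mu(B)\le2^{-i},\qquad\|u\|\le4\|u1_B\|. \tag{3.3}$$

Write $u=\sum_{n=i}^Lx_ng_n(\omega_{k_n})$, where $g_n$ is in the span of the functions $f_j-1$ of step $n$. The summands are martingale differences, so $\|x_n\|\,\|g_n\|\le2\|u\|$. Let $A_n\subset\mathbb T$ be the exceptional set for $g_n$ in (BR), and let $B=\bigcup_{n=i}^L\{\omega_{k_n}\in A_n\}$. The operator
$$R_ng=\Big(g+\frac1{|A_n^c|}\int_{A_n}g\Big)1_{A_n^c}$$
is a contraction on $L^1(\mathbb T)$. It preserves integrals and fixes the functions that vanish on $A_n$. Since $R_ng_n$ has integral zero and is nearly constant on $A_n^c$, we have $\|R_ng_n\|\le2\varepsilon_n\|g_n\|$.

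Let $R$ be the contraction on $L^1(\mu)$ that acts as $R_n$ in the coordinate $k_n$, for $i\le n\le L$. Then $\|Ru\|\le4\sum_{n\ge i}\varepsilon_n\|u\|\le\frac12\|u\|$, and $R$ fixes $u1_{B^c}$. Hence $\|u1_{B^c}\|\le\frac12\|u\|+\|u1_B\|$, which proves the claim.

Now let $|||x|||=1$ and $|||x\pm h_k|||\to1$. As in Theorem 3.2, it suffices to prove (3.2). From $\Delta_0(x,h_k)\to0$ we get $\int(|h_k|-|x|)^+\,d\mu\to0$, so $(h_k)$ is uniformly integrable.

Fix $i\ge3$. By Lemma 2.5, for large $k$ we can write $h_k=e+u+w$, where $e\in E_i$, $u$ is as in the claim, and $\|w\|\le96\operatorname{dist}(x,E_i)+2^{-i}$. Since $e$ is a conditional expectation of $e+u$, we have $\|e\|\le\|h_k\|+\|w\|$. By (3.3),
$$\tfrac14\|u\|\le\|h_k1_B\|+2^{-i}\|e\|+\|w\|.$$
The right side tends to $0$ as $i\to\infty$, uniformly in the $k$ considered. As $\operatorname{dist}(h_k,E_i)\le\|u\|+\|w\|$, this proves (3.2). $\square$

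If the isomorphic type of the space is not prescribed, we can obtain two more properties. A norm is *uniformly rotund in every direction* (URED) if $\|u_k\|\to1$ and $\|u_k\pm h\|\to1$ force $h=0$.

**Theorem 3.6.** *There is a separable real Banach space with the Daugavet property which is MLUR, URED and smooth.*

*Proof.* Let $E_1\subset L^1(\mu)$ be the constants. Given $E_n$, which will depend only on $\omega_1,\dots,\omega_{n-1}$, choose $0\ne x_n\in E_n$ and put
$$Y_n=\{x_nf_j(\omega_n):j\le N\},\qquad E_{n+1}=\operatorname{lin}(E_n\cup Y_n).$$
A diagonal choice makes $(x_n)$ dense in $X=\overline{\bigcup E_n}$. Let $d(u,v)=\int\min(|u-v|,1)\,d\mu$. At step $n$ we take $\eta$ in (BR) so small that:

(i) $\operatorname{dist}(x_n,\operatorname{co}Y_n)\le2^{-n}$, and $d(y,0)\le2^{-n}$ for $y\in Y_n$;

(ii) every point of $B_{E_{n+1}}$ is within $d$-distance $2^{-n}$ of $B_{E_n}$.

To see that (ii) can be arranged, write $u\in B_{E_{n+1}}$ as $e+x_ng$ with $e\in E_n$ and $\int g=0$. Then $\|e\|\le1$ and $\|g\|\le2/\|x_n\|$, so the constant that approximates $g$ in (BR) stays bounded. Any sequence of such $u$, with $\eta\to0$, therefore has a subsequence converging in measure to a point of $E_n$. By Fatou's lemma this point lies in $B_{E_n}$.

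By (ii), $B_X$ is totally bounded for $d$. So every bounded sequence in $X$ has a subsequence that converges in measure to an element of $L^1(\mu)$.

Choose numbers $\alpha_n$ such that $1,\alpha_1,\alpha_2,\dots$ are rationally independent and, for the functions $f_j$ of step $n$,
$$\|x_n\|\sum_{k\ge0}2^{-k}\|f_j(\cdot+k\alpha_n)-f_j\|_1\le2^{-n}. \tag{3.4}$$
The rotation $\tau\omega=\omega+(\alpha_n)_n$ of $\Omega$ is ergodic. For $u\in L^1(\mu)$ put
$$\Phi u(\omega)=\big(2^{-k}u(\tau^k\omega)\big)_{k\ge0}\in\ell^2,\qquad\nu(u)=\int\|\Phi u(\omega)\|_2\,d\mu.$$
Then $\|u\|\le\nu(u)\le2\|u\|$.

If $u\ne0$, ergodicity gives $\Phi u\ne0$ almost everywhere. So $\nu$ is smooth by dominated convergence. If $u,v\ne0$ and $\nu(u+v)=\nu(u)+\nu(v)$, then $\Phi v=\lambda\Phi u$ for a positive function $\lambda$. Comparing this identity at $\omega$ and at $\tau\omega$ gives $\lambda\circ\tau=\lambda$, so $\lambda$ is constant. Thus $\nu$ is strictly convex on all of $L^1(\mu)$.

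If $(w_k)$ is bounded and tends to $0$ in measure, so does $(\Phi w_k)$. Dominated convergence then gives
$$\nu(z+w_k)-\nu(w_k)\to\nu(z)\qquad\forall z\in L^1(\mu). \tag{3.5}$$
We deduce the remaining properties of $(X,\nu)$ from this.

*Daugavet property.* By (3.4) and independence, $|\nu(y)-\nu(x_n)|\le2^{-n}$ for $y\in Y_n$. Given $x$ and $x^*$, let $x_n\to x$ along a subsequence, and let $y_n$ maximize $x^*$ on $Y_n$. By (i) and (3.5), these vectors verify (D).

*MLUR.* Let $\nu(x)=1$ and $\nu(x\pm h_k)\to1$. Every subsequence has a further subsequence along which $h_k\to h$ in measure and $\nu(h_k-h)\to\beta$. By (3.5), $\nu(x\pm h)+\beta=1$. Convexity gives $\beta=0$, and strict convexity gives $h=0$. Hence $\nu(h_k)\to0$.

*URED.* Let $\nu(u_k)\to1$ and $\nu(u_k\pm h)\to1$. Pass to a subsequence with $u_k\to u$ in measure. By (3.5), $\nu(u\pm h)=\nu(u)$, so $h=0$. $\square$

The use of an ergodic transformation to obtain strict convexity and smoothness comes from [4]. The choice of the subspace follows Bourgain and Rosenthal [3] and Kadets and Werner [9]. For subspaces of this kind with the $L^1$-norm, the moduli of asymptotic midpoint convexity were computed in [10].

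We close with the limits of these results. MLUR cannot be replaced by weak local uniform rotundity, because the unit ball of a space with the Daugavet property has no weakly locally uniformly rotund point [7]. Nor can separability be dropped from Proposition 3.1 or Theorem 3.2: the space $\ell^\infty/c_0=C(\beta\mathbb N\setminus\mathbb N)$ satisfies (N1)–(N3), but has no equivalent strictly convex norm [2]. We do not know whether *every* separable space with the Daugavet property has an equivalent norm that is both MLUR and Daugavet.
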